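\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Std}{\mathcal{S}}
\newcommand{\Sch}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
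\newcommand{\KK}{\mathbf{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\subset}{\subseteq}

\title{Every local Rankin--Selberg $L$-factor is a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Rankin--Selberg $L$-factor of any pair of irreducible representations of general linear groups over a non-archimedean local field equals one Rankin--Selberg integral, and that the same holds for generic representations over $\R$ and $\C$. This extends a theorem of Kurinczuk--Matringe and solves the strong test vector problem. For generic representations the second Whittaker function can be chosen in advance, for instance as the essential vector. In the non-archimedean generic case we also determine which multiples of the $L$-factor are single integrals.
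\end{abstract}

\section{Introduction}

Let $F$ be a local field, $\psi$ a nontrivial character of $F$, and $G_n=\GL_n(F)$. Let $\pi$ and $\pi'$ be irreducible representations of $G_n$ and $G_m$, with $n\geqslant m\geqslant 1$, and let $\Std(\pi)$ and $\Std(\pi')$ be their standard modules. To Whittaker functions $W$ and $W'$ of these modules, and to a Schwartz function $\phi$ on $F^n$ if $n=m$, Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS83} attach an integral $I(s,W,W')$ or $I(s,W,W',\phi)$. For non-archimedean $F$ these integrals span a fractional ideal of $\C[q^{\pm s}]$, whose normalized generator is $L(s,\pi,\pi')$. The definition does not say that this generator is one of the integrals. A tuple whose integral equals $L(s,\pi,\pi')$ is called a \emph{test vector}.

Test vectors are known for special families. When $\pi$ is generic and $\pi'$ is unramified they come from essential vectors \cite{JPSS81,M13,Kim10}. Kim \cite{Kim10} treated many pairs for $G_2\times G_2$. Kurinczuk and Matringe treated cuspidal pairs \cite{KM19}, and then, in the work closest to ours \cite{KM18}, the pairs formed by a discrete series and the Zelevinsky dual of a discrete series. More recently, Karameris \cite{Ka26} found explicit test vectors for certain Iwahori-spherical pairs, and Groutides \cite{G26} expressed test vectors for certain cuspidal pairs through newforms. For general generic pairs, Booker--Krishnamurthy--Lee \cite{BKL20} and Jo \cite{Jo} obtained a naive $L$-factor, which is a polynomial multiple of the true one. Over archimedean fields see \cite{H20,IM22,HJ24} and the references there. For $n=m$, the existence of test vectors for all generic pairs over all local fields is the \emph{strong test vector problem} of Humphries--Jo \cite[Section 1.1]{HJ24}. We solve it, for all $n\geqslant m$.

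\begin{thmA}[Theorems \ref{unequal}, \ref{equal} and \ref{arch}]
Let $\pi$ and $\pi'$ be irreducible, and suppose that they are generic if $F$ is archimedean. There exist $W\in W(\Std(\pi),\psi)$ and $W'\in W(\Std(\pi'),\psi^{-1})$ such that:
\begin{enumerate}
\item if $n>m$, then $L(s,\pi,\pi')=I(s,W,W')$;
\item if $n=m$, then $L(s,\pi,\pi')=I(s,W,W',\phi)$ for some Schwartz function $\phi$.
\end{enumerate}
\end{thmA}

As $\Std(\pi)=\pi$ for generic $\pi$, this contains the case of two discrete series with both functions in their own Whittaker models, which was expected but left open in \cite[Section 4.1]{KM18}. For non-archimedean $F$, let $d(\pi)$ be the number of unramified characters $\chi$ with $\chi\pi\simeq\pi$.

\begin{thmB}[Theorems \ref{unequal}, \ref{prescribed} and \ref{arch}]
If $\pi$ and $\pi'$ are generic, then in Theorem A one can take for $W'$:
\begin{enumerate}
\item for non-archimedean $F$, any nonzero Whittaker function supported where $d(\pi')$ divides the valuation of the determinant. This includes the essential vector, and it includes every nonzero vector if $d(\pi')=1$;
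\item for archimedean $F$, any nonzero $K_m$-finite Whittaker function.
\end{enumerate}
\end{thmB}

One might expect every element of the fractional ideal to be a single integral. There is exactly one obstruction.

\begin{thmC}[Theorems \ref{unequal} and \ref{values}]
Let $F$ be non-archimedean, $\pi$ and $\pi'$ generic, and $Q\in\C[X^{\pm1}]$. If $\pi'$ is not an unramified twist of $\pi^\vee$, then $Q(q^{-s})L(s,\pi,\pi')$ is a single integral. If $\pi'=\pi^\vee$, it is a single integral if and only if the two vectors
\[(Q(\zeta))_{\zeta}\quad\text{and}\quad (Q(q^{-1}\zeta))_{\zeta},\]
indexed by the $d(\pi)$-th roots of unity, are linearly dependent.
\end{thmC}

For example, $(1+q^{-s})L(s,\pi,\pi^\vee)$ is not a single integral when $d(\pi)>1$. In Proposition \ref{schwartz} we also extend the assertion of \cite{KM18} that $\phi$ can be taken to be $\mathbf{1}_{(\p^f)^{n-1}\times(1+\p^f)}$.

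The method uses the invariance of the integrals under $G_m^0=\{g:|\det g|=1\}$. For $n>m$ the argument is very short: the second Whittaker model is cyclic under $G_m^0$, so a sum of integrals can be collected into one. This fails for $n=m$, because the group also moves $\phi$. There we fix $W$ and $W'$ and let $\phi$ vary, which produces a module over $\C[q^{\pm ns}]$. We show that this module is large when $W$ and $W'$ are in general position, using a lower bound for the ranks of invariant trilinear forms. Outside the cuspidal case we give no closed formula for $W$ and no bound on its level.

\section{Notation and Preliminaries}\label{notation}

Until Section \ref{archimedean}, $F$ is non-archimedean, with maximal ideal $\p$, uniformizer $\varpi$ and residue cardinality $q$. Representations are smooth and complex. We write $N_n$ for the upper unitriangular subgroup of $G_n$, and $P_n$ for the stabilizer of the row vector $\eta_n=(0,\dots,0,1)$. We embed $G_m$ in $G_n$ as the upper left block.

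Let $\deg g$ be the valuation of $\det g$. For a subgroup $H\subset G_n$, let $H^0$ be its subgroup of elements of degree $0$. The unramified characters of $G_n$ are the $\chi_x(g)=x^{\deg g}$ with $x\in\C^\times$, and $\nu=|\det|=\chi_{1/q}$. We write $\mu_d$ for the group of $d$-th roots of unity. Groups act on functions by right translation, written $gW$ or $g\phi$, whereas $\chi_xW$ is a pointwise product.

Let $\pi$ be an irreducible representation of $G_n$. Its standard module $\Std(\pi)$ has a central character, and $\pi$ is its unique irreducible quotient. Put $V=W(\Std(\pi),\psi)$. By \cite{JS83}, $V\simeq\Std(\pi)$, and restriction to $P_n$ is injective on $V$. The image contains the irreducible $P_n$-module $\ind_{N_n}^{P_n}(\psi)$ of functions with compact support modulo $N_n$, and is equal to it when $\pi$ is cuspidal \cite{BZ76,BZ77}. We write $\overline W$ for the image of $W\in V$ in $\pi$. The Bernstein--Zelevinsky derivatives \cite{BZ77} are denoted by $\pi^{(k)}$. We shall use Bernstein's theorem \cite{B84} that every $P_n$-invariant pairing on $\pi\times\pi^\vee$ is $G_n$-invariant.

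\begin{lemma}\label{pairing}
Let $\pi$ and $\pi'$ be irreducible representations of $G_n$. If there is a nonzero invariant pairing on $\Std(\pi)\times\Std(\pi')$, then $\pi'\simeq\pi^\vee$ and the pairing factors through $\pi\times\pi'$.
\end{lemma}
\begin{proof}
The representation $\pi$ occurs once in $\Std(\pi)$, and the other constituents are strictly smaller for the order on Langlands exponents \cite[XI.2.13]{BW}. This order is preserved by taking contragredients. The image of $\Std(\pi)\to\Std(\pi')^\vee$ has unique irreducible quotient $\pi$ and unique irreducible submodule $\pi'^\vee$. Hence $\pi'^\vee\leqslant\pi$ and $\pi^\vee\leqslant\pi'$, so $\pi'^\vee\simeq\pi$. As $\pi$ occurs only once in the image, the image is irreducible.
\end{proof}

Put $d=d(\pi)$. Then $\chi_x\pi\simeq\pi$ exactly when $x\in\mu_d$, and $d$ divides $n$. By uniqueness of Whittaker models, multiplication by $\chi_\zeta$ preserves $V$ for $\zeta\in\mu_d$. Therefore
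\[V=\bigoplus_{j\in\Z/d\Z}V_j,\]
where $V_j$ consists of the functions supported in degrees congruent to $j$. The $V_j$ are stable under $G_n^0$ and are permuted transitively by $G_n$. If $\pi$ is generic and $\psi$ has conductor $0$, the essential vector \cite{JPSS81,M13} lies in $V_0$. Indeed it is characterized by its invariance under a compact subgroup and by its value $1$ at the identity, and multiplication by $\chi_\zeta$ preserves both properties.

We call $W=\sum W_j$ \emph{cyclic} if $\overline{W_j}\neq0$ for all $j$. If $\pi$ is one-dimensional we let $V^\circ$ be the kernel of $V\to\pi$. Otherwise we put $V^\circ=V$.

\begin{lemma}\label{cyclic}
\begin{enumerate}
\item Cyclic vectors exist, and each of them generates $V$ under $G_n^0$. Each $W\in V_0$ with $\overline W\neq0$ generates $V_0$ under $G_n^0$.
\item The $G_n^0$-module $V^\circ$ has no nonzero finite-dimensional quotient.
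\end{enumerate}
\end{lemma}
\begin{proof}
The centre and $G_n^0$ generate a normal subgroup of finite index in $G_n$. So $V$ has finite length over $G_n^0$, and a $G_n$-subquotient of $V$ is semisimple over $G_n$ if and only if it is so over $G_n^0$. The radical of $V$ over $G_n^0$ is $G_n$-stable, hence it is the kernel of $V\to\pi$. This kernel is stable under multiplication by the $\chi_\zeta$, so $\pi$ is the direct sum of the $d$ nonzero spaces $\overline{V_j}$. On the other hand
\[\End_{G_n^0}(\pi)=\bigoplus_{x}\Hom_{G_n}(\chi_x\pi,\pi)\]
has dimension $d$. Thus the $\overline{V_j}$ are irreducible and pairwise inequivalent, and (1) follows from Nakayama's lemma.

A finite-dimensional representation of $G_n^0$ is trivial on $\SL_n(F)$. It factors through a compact group, so it is semisimple. Hence every finite-dimensional quotient of $V$ is a quotient of $\pi$. If $\pi$ is not one-dimensional, all the $\overline{V_j}$ are infinite-dimensional. In both cases, every $G_n^0$-submodule of finite codimension in $V$ contains $V^\circ$, which gives (2).
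\end{proof}

Put $\Sch=\mathcal{C}_c^\infty(F^n)$, and define
\[\Sch_*=\{\phi\in\Sch:\phi(0)=0\},\qquad \Sch^\circ=\{\phi\in\Sch:\phi(0)=\widehat\phi(0)=0\},\]
where $\widehat\phi$ is the Fourier transform. Both subspaces are $G_n$-stable.

\begin{lemma}\label{Ccirc}
For $n\geqslant2$, the $G_n^0$-module $\Sch^\circ$ has no nonzero finite-dimensional quotient.
\end{lemma}
\begin{proof}
Let $\Sch_1\subset\Sch^\circ$ be a submodule of finite codimension. Then $\SL_n(F)$ acts trivially on $\Sch/\Sch_1$. It has two orbits on $F^n$, so its invariant distributions form a space of dimension at most $2$. Hence $\dim\Sch/\Sch_1\leqslant2$ and $\Sch_1=\Sch^\circ$.
\end{proof}

\section{Bilinear and trilinear maps}

This section is linear algebra. The rank of a bilinear form is the codimension of its left kernel, and it may be infinite.

\subsection{General position}

Let $A$ be one of the rings $\C$, $\C[Y]$, $\C[Y^{\pm1}]$, and let $\M$ be a free $A$-module of finite rank $k\geqslant1$. A maximal submodule of $\M$ is the kernel of a nonzero linear form $\xi$ on $\M/\mathfrak m\M$, where $\mathfrak m$ is a maximal ideal of $A$. After a choice of basis, these forms up to scalars are the points of the variety
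\[\Xi=\Xi(\M)=\operatorname{Spec}(A)\times\mathbb P^{k-1},\]
which has dimension at most $k$. The next lemma is the dimension count familiar from Serre's splitting theorem \cite{Se58}.

\begin{lemma}\label{generic}
Let $U$ and $S$ be complex vector spaces, and let $B:U\times S\to\M$ be a bilinear map such that $B(u,S)$ is an $A$-submodule for each $u\in U$. For $j\geqslant0$, let $\Xi_j$ be the closed set of $\xi\in\Xi$ with $\rk(\xi\circ B)\leqslant j$. Let $c\geqslant0$, and suppose that each $\Xi_j$ is empty or has dimension less than $j-c$. Then every nonempty affine subspace $D\subset U$ of codimension at most $c$ contains a vector $u$ with $B(u,S)=\M$.
\end{lemma}
\begin{proof}
Put $r=k+c+1$. As $\Xi$ is noetherian, there is a finite-dimensional subspace $E\subset U$ which meets $D$, and such that the sets $\Xi_j$ with $j<r$ are unchanged when $B$ is restricted to $E\times S$. Consider the closed set
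\[\mathcal Z=\{(\xi,u)\in\Xi\times E:\ \xi(B(u,S))=0\}.\]
Its fibres have codimension $j$ in $E$ over $\Xi_j\setminus\Xi_{j-1}$ for $j<r$, and codimension at least $r$ elsewhere. Hence $\dim\mathcal Z<\dim E-c\leqslant\dim(D\cap E)$, and some $u\in D\cap E$ lies outside the projection of $\mathcal Z$. For this $u$, the submodule $B(u,S)$ lies in no maximal submodule.
\end{proof}

\subsection{The rank of an invariant trilinear form}

The last part of the following proof combines an argument of Flanders \cite{Fl62} on spaces of matrices of bounded rank with the submodularity argument used in the theory of non-commutative rank.

\begin{lemma}\label{rank}
Let $U_1,U_2,U_3$ be representations of a group, none of which has a nonzero finite-dimensional quotient. Let $t\neq0$ be an invariant trilinear form on $U_1\times U_2\times U_3$. For every $r\geqslant 1$ there is an $r$-dimensional subspace $E\subset U_1$ such that $t(u,\cdot,\cdot)$ has rank at least $r$ for all nonzero $u\in E$.
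\end{lemma}
\begin{proof}
Write $\rk(u)$ for the rank of $t(u,\cdot,\cdot)$. The vectors of finite rank form a subrepresentation of $U_1$. If it is proper, it has infinite codimension, and we choose $E$ meeting it trivially. If all ranks are finite but unbounded, choose $u_1,\dots,u_r$ with $\rk(u_i)\geqslant r+\sum_{j<i}\rk(u_j)$. Every nontrivial linear combination of them has rank at least $r$, so they span a suitable $E$. It remains to show that the ranks cannot be bounded.

Suppose that $u_0$ has maximal rank $e<\infty$. Let $H_2\subset U_2$ and $H_3\subset U_3$ be the two kernels of $t(u_0,\cdot,\cdot)$, and choose $a_i,b_i$ for $1\leqslant i\leqslant e$ with $t(u_0,a_i,b_j)=\delta_{ij}$. Take $u\in U_1$, $a\in H_2$ and $b\in H_3$. The determinant of $t(u_0+\varepsilon u,\cdot,\cdot)$ on $(a_1,\dots,a_e,a)$ and $(b_1,\dots,b_e,b)$ is $\varepsilon\,t(u,a,b)+O(\varepsilon^2)$, and it vanishes for all $\varepsilon$. Hence $t(U_1,H_2,H_3)=0$.

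Call any pair of subspaces of finite codimension with this last property \emph{null}. Among the null pairs minimizing $\codim H_2+\codim H_3$, choose one minimizing $\codim H_2$, and let $(H_2',H_3')$ be another such choice. The pairs
\[(H_2+H_2',\,H_3\cap H_3')\quad\text{and}\quad(H_2\cap H_2',\,H_3+H_3')\]
are null. Their total codimensions add up to twice the minimum, so both are minimal. The first pair gives $H_2=H_2'$, and then the second gives $H_3=H_3'$. The chosen pair is thus unique, hence stable under the group. By hypothesis $H_2=U_2$ and $H_3=U_3$, so $t=0$, a contradiction.
\end{proof}

\section{Test vectors for $L$-factors of pairs}

Throughout this section $\pi$ and $\pi'$ are irreducible representations of $G_n$ and $G_m$, with $n\geqslant m$. We put
\[V=W(\Std(\pi),\psi),\qquad V'=W(\Std(\pi'),\psi^{-1}),\qquad d=d(\pi),\qquad d'=d(\pi'),\]
and
\[X=q^{-s},\qquad R=\C[X^{\pm1}],\qquad R'=\C[X^{\pm d'}].\]

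\subsection{$L$-factors for pairs}

We recall the results of \cite[Theorem 2.7]{JPSS83}. For $W\in V$, $W'\in V'$ and $\phi\in\Sch$, the integrals
\begin{align*}
I(s,W,W')&=\int_{N_m\backslash G_m}W(g)W'(g)\nu(g)^{s-\frac{n-m}{2}}\,dg &&(n>m),\\
I(s,W,W',\phi)&=\int_{N_n\backslash G_n}W(g)W'(g)\phi(\eta_ng)\nu(g)^s\,dg &&(n=m)
\end{align*}
converge for $\mathrm{Re}(s)$ large and are rational in $X$. They span $LR$, where $L=L(s,\pi,\pi')$ is the inverse of a polynomial in $X$ with constant term $1$. We put $T=I/L$. This is a multilinear map whose values span $R$, and a test vector is a tuple on which $T$ takes the value $1$. We write $T_x$ for the evaluation of $T$ at $X=x$. Twisting $\pi$ or $\pi'$ by $\chi_u$ amounts to the substitution $X\mapsto uX$.

If $W'\in V'_j$, the expansion of the integral contains only powers $X^i$ with $i\equiv j$ modulo $d'$. So $LR$ is stable under $X\mapsto\zeta X$ for $\zeta\in\mu_{d'}$, and $L$ is invariant under these substitutions. Consequently,
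\begin{equation}\label{graded}
\text{the values of $T$ with $W'\in V_0'$ span $R'$.}
\end{equation}
In the same way $L$ is invariant under $\mu_d$.

\subsection{The case $n>m$}

\begin{thm}\label{unequal}
Let $n>m$. If $W'$ is cyclic, then $T(V,W')=R$. If $W'\in V_0'$ and $\overline{W'}\neq0$, then $T(V,W')=R'$. In both cases there is $W\in V$ with $I(s,W,W')=L(s,\pi,\pi')$.
\end{thm}
\begin{proof}
For $g\in G_m^0$ we have $T(W,gW')=T(g^{-1}W,W')$. So the vector space $T(V,W')$ contains $T(V,W'')$ for every $W''$ in the $G_m^0$-module generated by $W'$. Now apply Lemma \ref{cyclic} and (\ref{graded}).
\end{proof}

If $n=m=1$, the spaces $V$ and $V'$ are lines, so every element of $R$ is a value of $T$ for any nonzero $W'$. For the rest of the section we suppose that $n=m\geqslant2$, and we drop the index $n$ from $G_n$, $P_n$, $N_n$ and $\eta_n$.

\subsection{Exceptional points}

A change of variables gives
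\begin{equation}\label{equiv}
T(gW,gW',g\phi)=X^{-\deg g}\,T(W,W',\phi)\qquad(g\in G).
\end{equation}
Put $A=\C[X^{\pm n}]$. Taking $g=\varpi I_n$ shows that, for fixed $W$ and $W'$, both $T(W,W',\Sch)$ and $T(W,W',\Sch^\circ)$ are $A$-submodules of $R$.

We also use the integrals
\[J(W,W')=\int_{N\backslash P}W(p)W'(p)\nu(p)^{s-1}\,dp,\]
which satisfy $J(pW,pW')=(qX)^{-\deg p}J(W,W')$ for $p\in P$, and
\begin{equation}\label{unfold}
I(s,W,W',\phi)=\int_{P\backslash G}J(gW,gW')\,\nu(g)^s\phi(\eta g)\,dg.
\end{equation}
For $\phi\in\Sch_*$ the right side is a finite sum. Let $\phi_f=\mathbf 1_{(\p^f)^{n-1}\times(1+\p^f)}$. There are constants $\kappa_f>0$ such that
\begin{equation}\label{delta}
I(s,W,W',\phi_f)=\kappa_fJ(W,W')\quad\text{for $f$ large in terms of $W$ and $W'$.}
\end{equation}
Hence the $J(W,W')$ have the same span as the integrals with $\phi\in\Sch_*$. We write $b_x(W,W')$ for the value of $J(W,W')/L\in R$ at $X=x$.

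\begin{lemma}\label{one}
If $W'$ does not vanish identically on $G^0$, then $I(s,W,W',\phi)=1$ for some $W$ and $\phi$.
\end{lemma}
\begin{proof}
By (\ref{equiv}) we may assume that $W'(1)\neq0$. Choose $W$ with $W(1)\ne0$ whose restriction to $P$ is constant on a small compact open subgroup $P'$ and vanishes outside $NP'$. Then $J(W,W')$ is a nonzero constant, and we apply (\ref{delta}).
\end{proof}

Let $\fa$ be the span of $T(V,V',\Sch^\circ)$, an ideal of $R$ by (\ref{equiv}). The next lemma is a two-sided form of the theory of exceptional poles \cite{CPS,M15}. When $\pi'=\pi^\vee$, we write $\langle\ ,\ \rangle$ for the invariant pairing on $V\times V'$.

\begin{lemma}\label{exceptional}
\begin{enumerate}
\item If $\pi'$ is not an unramified twist of $\pi^\vee$, then $\fa=R$.
\item If $\pi'=\pi^\vee$, then $\fa$ is the ideal of Laurent polynomials vanishing on $\Sigma_0\cup\Sigma_1$, where $\Sigma_0$ is empty or $\mu_d$, and $\Sigma_1$ is empty or $q^{-1}\mu_d$. There are nonzero constants $a_0,a_1$ such that
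\begin{align*}
T_\zeta(W,W',\phi)&=a_0\,\phi(0)\,\langle\chi_\zeta W,W'\rangle&&(\zeta\in\Sigma_0),\\
T_{\zeta/q}(W,W',\phi)&=a_1\,\widehat\phi(0)\,\langle\chi_\zeta W,W'\rangle&&(\zeta/q\in\Sigma_1).
\end{align*}
\item If $\pi'=\pi^\vee$ is generic, then $\Sigma_0$ and $\Sigma_1$ are nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $\fa$ we can write $T=\phi(0)c_0(W,W')+\widehat\phi(0)c_1(W,W')$, with bilinear maps $c_0,c_1$ to $R/\fa$. Since $\widehat{g\phi}(0)=\nu(g)^{-1}\widehat\phi(0)$, Equation (\ref{equiv}) gives
\[c_i(gW,gW')=(q^iX)^{-\deg g}c_i(W,W')\qquad(i=0,1).\]
Let $y^{-1}$ be the product of the two central characters at $\varpi$. Taking $g=\varpi I_n$, we see that $X^n-q^{-in}y$ kills the values of $c_i$. These values span $R/\fa$, so $\fa$ contains the squarefree polynomial $(X^n-y)(X^n-q^{-n}y)$. Thus $\fa$ is the ideal of a finite set $\Sigma_0\sqcup\Sigma_1$, with $x^n=q^{-in}y$ on $\Sigma_i$.

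At $x\in\Sigma_i$ the map $c_{1-i}$ vanishes. As $T_x\neq0$, the map $c_i$ evaluates to a nonzero invariant pairing between $V$ and the twist of $V'$ by $\chi_{q^ix}$. Lemma \ref{pairing} gives $\chi_{q^ix}\pi'\simeq\pi^\vee$, which proves (1).

Let $\pi'=\pi^\vee$. We have just seen that $\Sigma_i\subset q^{-i}\mu_d$. Since $L$ is invariant under $\mu_d$, we have
\[T_{\zeta x}(W,W',\phi)=T_x(\chi_\zeta W,W',\phi)\qquad(\zeta\in\mu_d).\]
So each $\Sigma_i$ is stable under $\mu_d$. The formulas in (2) hold for $\zeta=1$ by Lemma \ref{pairing}, and then for all $\zeta$ by this identity.

For (3), the pairing $b_{1/q}$ is $P$-invariant, hence $G$-invariant by Bernstein's theorem. By (\ref{unfold}), on $\Sch_*$ the form $T_{1/q}$ is a constant multiple of $b_{1/q}(W,W')\widehat\phi(0)$. So it vanishes on $\Sch^\circ$, and $q^{-1}\in\Sigma_1$. The same holds for the pair $(\pi^\vee,\pi)$. The functional equation \cite[Theorem 2.7]{JPSS83} identifies the normalized integrals of this pair at $(1-s,\widehat\phi)$ with those of $(\pi,\pi^\vee)$ at $(s,\phi)$, up to a unit of $R$. As the Fourier transform preserves $\Sch^\circ$, the form $T_1$ vanishes on $\Sch^\circ$. Hence $1\in\Sigma_0$.
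\end{proof}

\subsection{The general case}

\begin{prop}\label{key}
Suppose that $\pi$ is not one-dimensional. There is a cyclic $W'\in V'$ such that every nonempty affine subspace $D\subset V$ of codimension at most $n$ contains a vector $W$ with $T(W,W',\Sch^\circ)=\fa$.
\end{prop}
\begin{proof}
The nonzero ideal $\fa$ is a free $A$-module of rank $n$, so $\Xi=\Xi(\fa)$ has dimension $n$. For $\xi\in\Xi$, the form $t_\xi=\xi\circ T$ on $V\times V'\times\Sch^\circ$ is nonzero and $G^0$-invariant. Put $r=2n+1$, and call $W'$ \emph{good for $\xi$} if $t_\xi(\cdot,W',\cdot)$ has rank at least $r$. By Lemma \ref{generic} with $c=n$, it suffices to find a cyclic $W'$ which is good for every $\xi$.

Let $\Xi'$ be the open set of those $\xi$ for which $t_\xi$ is nonzero on $V\times V'^\circ\times\Sch^\circ$. If $\xi\notin\Xi'$, then $\pi'$ is one-dimensional and $t_\xi(W,W',\phi)=\overline{W'}\beta(W,\phi)$ for a nonzero bilinear form $\beta$. The left kernel of $\beta$ is a proper $G^0$-submodule of $V$, so it has infinite codimension by Lemma \ref{cyclic}. Thus every cyclic $W'$ is good for $\xi$.

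Let $\xi\in\Xi'$. By Lemmas \ref{cyclic} and \ref{Ccirc}, Lemma \ref{rank} applies to $V'^\circ$, $V$ and $\Sch^\circ$. It gives an $r$-dimensional subspace $E_\xi\subset V'$ whose nonzero vectors are all good for $\xi$. The pairs in $\Xi\times\mathbb P(E_\xi)$ which are not good form a closed set, and its projection to $\Xi$ is closed. So the same space $E_\xi$ works in a neighbourhood of $\xi$, and finitely many of these spaces suffice for all of $\Xi'$. Let $E\subset V'$ be a finite-dimensional subspace containing them and containing a cyclic vector.

For $\xi\in\Xi'$, the vectors of $E$ which are not good for $\xi$ form a closed cone. This cone meets an $r$-dimensional subspace only in $0$, so it has codimension at least $r$. The union of these cones over $\Xi'$ therefore lies in a closed set of codimension at least $r-n>0$. Since the cyclic vectors form a dense open subset of $E$, one of them avoids this union.
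\end{proof}

\begin{thm}\label{values}
Suppose that $\pi$ and $\pi'$ are not both one-dimensional, and let $Q\in R$.
\begin{enumerate}
\item If $\pi'$ is not an unramified twist of $\pi^\vee$, then $Q$ is a value of $T$.
\item If $\pi'=\pi^\vee$ and the vectors $(Q(\zeta))_{\zeta\in\mu_d}$ and $(Q(\zeta/q))_{\zeta\in\mu_d}$ are linearly dependent, then $Q$ is a value of $T$. The converse holds if $\pi$ is generic.
\end{enumerate}
\end{thm}
\begin{proof}
The integrals are symmetric in $\pi$ and $\pi'$, so we may assume that $\pi$ is not one-dimensional. Take $W'$ as in Proposition \ref{key}. In case (1) we have $\fa=R$, and the proposition with $D=V$ gives the result.

In case (2), write $Q(\zeta)=\alpha_0u_\zeta$ and $Q(\zeta/q)=\alpha_1u_\zeta$, with scalars $\alpha_0,\alpha_1$ and a vector $(u_\zeta)$. Because $W'$ generates $V'$ under $G^0$, the form $\langle\cdot,W'\rangle$ is nonzero on each $V_j$. Hence the $d$ linear forms
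\[W\mapsto\langle\chi_\zeta W,W'\rangle=\sum_j\zeta^j\langle W_j,W'\rangle\]
are independent. The equations $\langle\chi_\zeta W,W'\rangle=u_\zeta$ thus define a nonempty affine subspace $D$ of codimension $d\leqslant n$. Choose $W\in D$ with $T(W,W',\Sch^\circ)=\fa$, and choose $\phi_0\in\Sch$ with $a_0\phi_0(0)=\alpha_0$ and $a_1\widehat{\phi_0}(0)=\alpha_1$. By Lemma \ref{exceptional}, $Q-T(W,W',\phi_0)$ belongs to $\fa$. It therefore equals $T(W,W',\phi')$ for some $\phi'\in\Sch^\circ$, and $Q=T(W,W',\phi_0+\phi')$.

Conversely, let $\pi$ be generic and $Q=T(W,W',\phi)$. By parts (2) and (3) of Lemma \ref{exceptional}, both vectors are multiples of $(\langle\chi_\zeta W,W'\rangle)_\zeta$.
\end{proof}

\begin{thm}\label{equal}
For all irreducible $\pi$ and $\pi'$ there are $W\in V$, $W'\in V'$ and $\phi\in\Sch$ such that $I(s,W,W',\phi)=L(s,\pi,\pi')$.
\end{thm}
\begin{proof}
If $\pi$ and $\pi'$ are not both one-dimensional, apply Theorem \ref{values} to $Q=1$, after an unramified twist if necessary. Otherwise, twisting $\pi$ and $\pi'$ by mutually inverse characters does not change the integrals, so we may assume that $\pi'$ is trivial. If $\pi$ is ramified, then $L=1$ by \cite[Proposition 9.4]{JPSS83}, and Lemma \ref{one} applies. If $\pi$ is unramified, the spherical vectors of the two standard modules and a multiple of the characteristic function of the standard lattice form a test vector, by the unramified computation \cite[Proposition 2.3]{JS81}.
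\end{proof}

\subsection{Prescribing a Whittaker function}

In this subsection $\pi$ and $\pi'$ are generic, and we fix a nonzero $W'\in V_0'$.

\begin{thm}\label{prescribed}
There are $W\in V$ and $\phi\in\Sch$ with $I(s,W,W',\phi)=L(s,\pi,\pi')$.
\end{thm}

We begin with the cuspidal case. The computation is a variant of that of \cite{KM19}, which relies on \cite{PS08}; only the support of the inducing datum is needed here.

\begin{proof}[Proof when $\pi'$ is cuspidal]
All the $J(W,W'')$ with $W''\in V'$ are Laurent polynomials. If $\pi'$ is not an unramified twist of $\pi^\vee$, they span $LR$ by Lemma \ref{exceptional}, so $L=1$. The function $W'$ generates $V'_0$ under $G^0$, and $V_0'$ contains functions which are nonzero at $1$. So Lemma \ref{one} applies.

We may now assume that $\pi=\pi'^\vee$. Then $d=d'$ and $L=(1-X^d)^{-1}$ by \cite[Proposition 8.1]{JPSS83}. By Bernstein's theorem we may take $\langle W,W''\rangle=\int_{N\backslash P}WW''$. By \cite[6.2.5 and 8.4.1]{BK93}, $\pi$ is compactly induced from the stabilizer $\KK$ of a lattice chain $(\mathcal L_i)_{i\in\Z}$ in $F^n$ whose successive quotients all have dimension $d$ over the residue field. So $V=\bigoplus_{g\in G/\KK}g\Lambda$ for a $\KK$-stable subspace $\Lambda$. After conjugating $\KK$, we may choose $W\in\Lambda$ with $\langle W,W'\rangle\neq0$. Number the chain so that $\eta\in\mathcal L_0\setminus\mathcal L_1$. The elements of $\KK$ of degree $di$ carry $\eta$ onto the whole of $\mathcal L_i\setminus\mathcal L_{i+1}$. Hence $G=P\KK$ and $P\cap\KK\subset P^0$.

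Let $U$ be the $P^0$-module generated by $\Lambda$, and put $p_1=\diag(\varpi,1,\dots,1)$. Then $V=\bigoplus_{i\in\Z}p_1^iU$. We also have $V=\bigoplus_{j\in\Z}V^j$, where $V^j$ consists of the functions whose restriction to $P$ is supported in degree $j$, and $p_1V^j=V^{j-1}$. The $P$-module $V=\ind_{P^0}^PV^0$ is irreducible and has only scalar endomorphisms. So the $V^j$ are irreducible and pairwise inequivalent over $P^0$. Thus $U$ is a sum of some of them. Being independent of its translates by $p_1$, it equals a single $V^j$.

For $k\in\KK$ we have $kW\in V^j$, so $J(kW,kW')=(qX)^j\langle W,W'\rangle$. Integrating over $G=P\KK$, we get nonzero constants $c,c'$ with
\[I(s,W,W',\mathbf 1_{\mathcal L_i})=c\,X^j\int_{\KK}\mathbf 1_{\mathcal L_i}(\eta k)\nu(k)^s\,dk=c'\,\frac{X^{j+di}}{1-X^d}.\]
By (\ref{graded}), $d$ divides $j$. We take $i=-j/d$ and rescale $W$.
\end{proof}

Suppose from now on that $\pi'$ is not cuspidal. Call $x\in\C^\times$ \emph{degenerate} if the form $T_x(\cdot,W'',\cdot)$ on $V\times\Sch$ has finite rank for every $W''\in V'$.

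\begin{lemma}\label{degenerate}
There are finitely many degenerate points. Suppose that $x_1,x_2$ are degenerate, with $x_1^n=x_2^n$ and $x_1/x_2\notin\mu_{d'}$. Then every degenerate $x$ with $x^n=x_1^n$ lies in $x_1\mu_{d'}\cup x_2\mu_{d'}$, and $T_{x_1}(\cdot,W',\cdot)$ has rank at least $2$.
\end{lemma}
\begin{proof}
Let $x$ be degenerate. We first show that $\chi_u\pi'$ embeds in $\pi^\vee$ as a $P$-module, with $u=x$ or $u=qx$.

If $T_x$ vanishes on $\Sch_*$, it is $\phi(0)$ times a nonzero pairing. Then $\chi_x\pi'\simeq\pi^\vee$, and we put $u=x$. Otherwise $b_x\neq0$, and we put $u=qx$. For $W''\in V'$ and $g\in G$, Equations (\ref{equiv}) and (\ref{delta}) show that the linear form $W\mapsto b_x(gW,gW'')$ vanishes on the left kernel of $T_x(\cdot,W'',\cdot)$. As the rank is finite,
\begin{equation}\label{smooth}
\big(W\mapsto b_x(gW,gW'')\big)=T_x(\cdot,W'',\phi)\quad\text{for some }\phi\in\Sch.
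\end{equation}
The right side is a smooth linear form by (\ref{equiv}). Hence $\iota(W'')=b_x(\cdot,W'')$ defines a nonzero $P$-map $\iota:\chi_u\pi'\to\pi^\vee$. Both representations embed in $\Ind_N^P(\psi)$, so all their nonzero $P$-submodules have nonzero $n$-th derivative. As $\pi'^{(n)}$ is one-dimensional and derivatives are exact, $\iota$ is injective.

Let $\fs'$ and $\fs$ be the cuspidal supports of $\pi'$ and $\pi^\vee$, viewed as multisets. Write $\pi'=\delta_1\times\dots\times\delta_t$, where $\delta_i$ is the discrete series attached to a segment with lower end $\rho_i$. We use the Leibniz rule for derivatives \cite{BZ77} and their values on discrete series \cite[Proposition 9.6]{Z80}. They show that $\fs'-\rho_i$ is the cuspidal support of a constituent of a derivative of $\pi'$. They also show that every constituent of a derivative of $\pi^\vee$ has cuspidal support contained in $\fs$. Therefore
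\begin{equation}\label{support}
\chi_u(\fs'-\rho_i)\subset\fs\qquad\text{for all }i.
\end{equation}
The multiset $\fs'-\rho_i$ is nonempty, so only finitely many $u$ can occur. This proves the first assertion.

Let $x_1,x_2$ be as in the statement, with corresponding values $u_1,u_2$. Then $u_1/u_2=q^e\zeta$, where $e\in\Z$ and $\zeta=x_1/x_2$ is a root of unity outside $\mu_{d'}$. If two of the $\rho_i$ were not isomorphic, (\ref{support}) would give $\chi_{u_1}\fs'=\fs=\chi_{u_2}\fs'$. A generic representation is determined by its cuspidal support, so we would have $q^e\zeta\in\mu_{d'}$, which is false.

Hence all the $\rho_i$ are isomorphic to one representation $\rho$ of some $G_r$, with $n\geqslant2r$. Then $\fs'$ lies on the line $\{\nu^i\rho:i\in\Z\}$, and $\chi_\zeta\rho\not\simeq\rho$ because $\zeta\notin\mu_{d'}$. Comparing absolute values of central characters, we see that the lines of $\chi_{u_1}\rho$ and $\chi_{u_2}\rho$ are disjoint. So by (\ref{support}), degenerate points with $x^n=x_1^n$ in distinct classes modulo $\mu_{d'}$ contribute disjoint parts of $\fs$. Each part is the cuspidal support of a representation of $G_{n-r}$, and $n-r\geqslant n/2$. It follows that there are exactly two classes, that $n=2r$, and that $\pi^\vee=\sigma_1\times\sigma_2$ with cuspidal $\sigma_1,\sigma_2$ on different lines.

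Both $\sigma_1$ and $\sigma_2$ occur in $(\pi^\vee)^{(r)}$, whereas the constituents of $\chi_{u_1}\pi'^{(r)}$ lie on one line. So $\chi_{u_1}\pi'$ and $\pi^\vee$ are not isomorphic over $P$. Thus $x_1$ is of the second kind above, and the corresponding $\iota$ is not surjective. Suppose that all the forms $T_{x_1}(\cdot,W',\phi)$ lie on a line $\C\ell\subset\pi^\vee$. By (\ref{smooth}), the nonzero vector $g^{-1}\iota(gW')$ lies on this line for every $g\in G$. Then the image of $\iota$ contains every $g\ell$. These span $\pi^\vee$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed} when $\pi'$ is not cuspidal]
We apply Lemma \ref{generic} with $c=0$ to the map $B=T(\cdot,W',\cdot)$ from $V\times\Sch$ to the free $A$-module $R'$. Its values span $R'$, by (\ref{graded}), (\ref{equiv}) and Lemma \ref{cyclic}. So $\Xi_0$ is empty.

A point $\xi\in\Xi(R')$ has the form $Q\mapsto\sum_xc_xQ(x)$, where $x$ runs over representatives modulo $\mu_{d'}$ of the solutions of an equation $x^n=y$. Suppose that $\xi\circ B$ has finite rank. By Lemma \ref{cyclic}, $\xi\circ T(\cdot,W'',\cdot)$ then has finite rank for every $W''\in V'_0$. Elements of $G$ of degree $d'i$ preserve $V_0'$, so (\ref{equiv}) shows that
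\[\sum_xc_x\,x^{-d'i}\,T_x(\cdot,W'',\cdot)\]
has finite rank for every $i\in\Z$. The numbers $x^{d'}$ are distinct, so each $c_xT_x(\cdot,W'',\cdot)$ has finite rank. As $V_0'$ generates $V'$ under $G$, every $x$ with $c_x\neq0$ is degenerate.

By Lemma \ref{degenerate}, all the $\Xi_j$ therefore lie in a finite union of points and projective lines, and none of these lines is contained in the closed set $\Xi_1$. So $\Xi_1$ is finite, and $\dim\Xi_j\leqslant1$ for $j\geqslant2$. Lemma \ref{generic} gives $W$ with $T(W,W',\Sch)=R'$, which contains $1$.
\end{proof}

\subsection{Prescribing the Schwartz function}

If $\pi'=\pi^\vee$ is generic, Lemma \ref{exceptional} shows that every test vector has $\phi(0)\neq0$, so $\phi_f$ cannot be used. Among the pairs considered in \cite{KM18}, this excludes only cuspidal ones. The next result covers all the others.

\begin{prop}\label{schwartz}
Suppose that $\pi$ is generic and that $\pi'$ is not an unramified twist of $\pi^\vee$. If $n=2$, suppose also that $\pi$ is a discrete series. Then there are $W$ and $W'$ with $J(W,W')=L$. In particular $(\kappa_f^{-1}W,W',\phi_f)$ is a test vector for all large $f$.
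\end{prop}
\begin{proof}
By Lemma \ref{exceptional}, the values of $J$ span $LR$. Let $V_c\subset V$ and $V'_c\subset V'$ consist of the functions whose restriction to $P$ has compact support modulo $N$. Let $\overline J$ be the class of $J$ in the finite-dimensional space $LR/R$. It is $P^0$-invariant and vanishes on $V_c\times V'$. We claim that $\overline J(W,V')=LR/R$ for some $W$.

If $n=2$, this is clear because $\dim V/V_c\leqslant1$. Let $n\geqslant3$. A finite-dimensional representation of $P^0$ is trivial on $\SL_{n-1}(F)$ and on the unipotent radical of $P$. If $V$ had a nonzero such quotient, then $\pi^{(1)}$ would have a one-dimensional quotient. By Frobenius reciprocity, $\pi$ would embed in a representation parabolically induced from a character of $G_{n-1}\times G_1$, and so would not be generic. Hence $\xi\circ\overline J$ has infinite rank for every nonzero linear form $\xi$ on $LR/R$. The claim follows from Lemma \ref{generic} over the ring $\C$.

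We can thus write $J(W,W')=L-\sum_jc_jX^j$, with a finite sum. The subspaces of $V_c$ and $V_c'$ supported on $P$ in degree $j$ are infinite-dimensional, and $X^{-j}J$ pairs them nondegenerately. So they contain vectors $Y_j$ and $Y_j'$ with
\[J(Y_j,W')=J(W,Y'_j)=0,\qquad J(Y_j,Y_j')=c_jX^j.\]
Then $J(W+\sum Y_j,\,W'+\sum Y'_j)=L$, and (\ref{delta}) gives the last assertion.
\end{proof}

\section{Test vectors over archimedean fields}\label{archimedean}

Let $F$ be $\R$ or $\C$, and let $K_n\subset G_n$ be the orthogonal or unitary group. Let $\pi$ and $\pi'$ be irreducible generic Casselman--Wallach representations, with Whittaker models $V$ and $V'$. We write $V_K$ and $V'_K$ for the subspaces of $K_n$-finite and $K_m$-finite vectors. Let $\Sch$ be the Schwartz space of $F^n$, and $\Sch_{\mathrm{st}}$ its dense subspace of standard functions, that is, of polynomials times the Gaussian attached to $\psi$. The integrals $I$ and $J$ are defined as before, and $L=L(s,\pi,\pi')$ is defined through Langlands parameters. We use the following results of Jacquet \cite{J09}.

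\begin{enumerate}
\item[(J1)] On a fixed right half-plane the integrals converge absolutely and are continuous multilinear forms in the data. They extend meromorphically to $\C$ (Theorems 2.1 and 2.3, and the majorizations of Sections 3 and 5).
\item[(J2)] If $n>m$, then $L$ is the value of the continuous extension of $I$ on an element of the completed projective tensor product $V\widehat\otimes V'$ (Theorem 2.6).
\item[(J3)] If $m=n-1$, then $L$ is a finite sum of integrals with data in $V_K\times V'_K$. If $m=n$, the integrals with data in $V_K\times V_K'\times\Sch_{\mathrm{st}}$ span $\C[s]L$ (Theorem 2.7 and its proof).
\end{enumerate}

We also use that the restrictions of $V$ to $P_n$ include all smooth Whittaker functions with compact support modulo $N_n$; see \cite[Proposition 5]{J10} and \cite{Ke15}.

\begin{thm}\label{arch}
Let $W'\in V'_K$ be nonzero. There exist $W\in V$, and $\phi\in\Sch_{\mathrm{st}}$ if $n=m$, which form a test vector with $W'$. If $n-m\leqslant1$, one can take $W\in V_K$.
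\end{thm}
\begin{proof}
The group $G_m$ is the product of $G_m^0=\{g:|\det g|=1\}$ and the positive scalars. So $V'$ is irreducible over $G_m^0$, and $W'$ generates $V'_K$ under $K_m$ and the Lie algebra of $G_m^0$. The integrals are $G_m^0$-invariant. Hence every integral occurring in (J3) is a finite sum of integrals of the same kind whose second argument is $W'$. This settles the case $m=n-1$, and also the case $n=m=1$.

Let $n>m$ be arbitrary, and let $\mathcal H$ be the Fr\'echet algebra of rapidly decreasing smooth functions on $G_m^0$. By the Casselman--Wallach theorem \cite{BKr14}, the continuous map $\mathcal H\to V'$, $h\mapsto hW'$, is surjective. So is the induced map $V\widehat\otimes\mathcal H\to V\widehat\otimes V'$, and we lift the element of (J2) to $\Theta\in V\widehat\otimes\mathcal H$. Put $\check h(g)=h(g^{-1})$. As $V$ has moderate growth, the map $(W_1,h)\mapsto\check hW_1$ is continuous, and it extends to $V\widehat\otimes\mathcal H\to V$. Let $W$ be the image of $\Theta$. For $\mathrm{Re}(s)$ large we have $I(s,W_1,hW')=I(s,\check hW_1,W')$, so by continuity $I(s,W,W')=L$.

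Finally let $n=m\geqslant2$, and put $T=I/L$. By the first paragraph, the values of
\[B=T(\cdot,W',\cdot):V_K\times\Sch_{\mathrm{st}}\to\C[s]\]
span $\C[s]$. Replacing $\phi(x)$ by $\phi(tx)$, with $t>0$, divides the integral by $\omega(t)|t|_F^{ns}$, where $\omega$ is the product of the central characters. Differentiating at $t=1$ preserves $\Sch_{\mathrm{st}}$, and shows that $B(W,\Sch_{\mathrm{st}})$ is an ideal of $\C[s]$. We apply Lemma \ref{generic} with $A=\M=\C[s]$ and $c=0$. Here $\Xi=\C$ and $\Xi_0$ is empty, so it suffices to prove that $\Xi_1\neq\C$.

Suppose that $B$ has rank at most $1$ at every $s$. The same is then true with $W'$ replaced by any $K_n$-translate. Let $\tau$ be the finite-dimensional span of these translates. For each $s$, the space of $W\in V_K$ such that $T(W,\tau,\Sch_{\mathrm{st}})$ vanishes at $s$ is $K_n$-stable and has codimension at most $\dim\tau$. It therefore contains all but at most $\dim\tau$ of the isotypic components. Finitely many nonzero polynomials are simultaneously nonzero at some point. Hence $T(\cdot,\tau,\Sch_{\mathrm{st}})$ vanishes identically on all but at most $\dim\tau$ of the isotypic components.

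By admissibility, density and (J1), there is a subspace $V_1\subset V$ of finite codimension such that $I(s,V_1,W',\Sch)=0$ for $\mathrm{Re}(s)$ large. By (\ref{unfold}), this gives $J(gW,gW')=0$ for all $W\in V_1$ and $g\in G_n$. Fix $g$ with $W'(g)\neq0$. As $W$ runs over $V$, the functions $J(gW,gW')$ of $s$ then span a finite-dimensional space.

Choose nonnegative functions $\alpha_1,\alpha_2,\ldots\in\mathcal C_c^\infty(N_n\backslash P_n)$ with $\alpha_iW'(\cdot\,g)\neq0$, whose supports have pairwise disjoint images under $\nu$. There are $W_i\in V$ such that $W_i(pg)$ is $\alpha_i(p)$ times the complex conjugate of $W'(pg)$, for all $p\in P_n$. The $J(gW_i,gW')$ are Mellin transforms of nonzero functions with disjoint compact supports. They are linearly independent, a contradiction.

Lemma \ref{generic} now gives $W\in V_K$ with $B(W,\Sch_{\mathrm{st}})=\C[s]$, which contains $1$.
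\end{proof}

\end{document}
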